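\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\l{\lambda}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mat}{Mat}

\title{Stretched Kostka numbers and the numerator conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\bigskip

{\small
Abstract: King, Tollu and Toumazet conjectured that the generating functions of stretched
Kostka numbers and of stretched Littlewood--Richardson coefficients have numerators with
nonnegative coefficients. I prove the conjecture for all Kostka numbers, including the
skew ones, and extend it to weight multiplicities of Demazure modules. I also show that it
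is false for Littlewood--Richardson coefficients: there is a coefficient equal to $7$ whose
stretching polynomial has degree $7$ and numerator $1-z+z^2$.}

\bigskip
\section{Introduction}

Let $\l/\nu$ be a skew shape, and $\mu=(\mu_1,\ldots,\mu_k)$ a vector of nonnegative
integers. The {\em Kostka number} $K_{\l/\nu,\mu}$ counts semistandard tableaux of shape
$\l/\nu$ and weight $\mu$. If it is nonzero, then the {\em stretched} Kostka number
$P(N)=K_{N\l/N\nu,N\mu}$ is a polynomial in $N$. The same holds for a stretched
Littlewood--Richardson coefficient $P(N)=c^{N\gamma}_{N\alpha,N\beta}$ \cite{DW,Ra}.
In both cases we can write
$$\sum_{N\ge0}P(N)z^N=\frac{G(z)}{(1-z)^{d+1}},\qquad
G(z)=g_0+g_1z+\ldots+g_dz^d,\eqno(1.1)$$
where $d$ is the degree of $P$. We call $G$ the {\em numerator}. In 2004, King, Tollu and
Toumazet conjectured that the integers $g_i$ are nonnegative in both cases \cite{KTT}.
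This paper settles the two statements, with opposite answers.

\medskip

The conjecture has a natural polyhedral meaning. A stretched Kostka number counts integral
points in the $N$-th dilate of a {\em Gelfand-Zetlin polytope} with fixed weight, and $G$
is the $h^*$-polynomial of this polytope. For Littlewood--Richardson coefficients the same
role is played by {\em hive polytopes}. Stanley proved that the $h^*$-polynomial of a
polytope with integral vertices has nonnegative coefficients \cite{S80}. His theorem does
not apply here, since vertices of Gelfand-Zetlin polytopes with fixed weight can have
arbitrarily large denominators \cite{DM}. Recently, Alexandersson checked the conjecture by
computer for $\nu=\emptyset$, $\mu=(1,\ldots,1)$ and $|\l|\le15$ \cite{A}.

\begin{thm}\label{t.Kostka}
Suppose that $K_{\l/\nu,\mu}\ne0$. Then all coefficients of the numerator of
$P(N)=K_{N\l/N\nu,N\mu}$ are nonnegative.
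\end{thm}

The same statement holds for weight multiplicities of Demazure modules of $GL_n(\C)$
(see Theorem \ref{t.Demazure}). For Littlewood--Richardson coefficients, already $g_1$
can be negative. Below $a^m$ stands for the part $a$ repeated $m$ times.

\begin{thm}\label{t.LR}
{\rm(a)} For
$$\alpha=(3,3,2,2,1,1),\quad \beta=(2,2,2,1,1,1),\quad \gamma=(4,4,3,3,2,2,1,1,1)$$
we have
$$\sum_{N\ge0}c^{N\gamma}_{N\alpha,N\beta}z^N=\frac{1-z+z^2}{(1-z)^8}.$$

{\rm(b)} Let $m\ge3$, and put $\alpha=(3^m,2^m,1^m)$, $\beta=(2^m,1^{2m})$,
$\gamma=(4^m,3^m,2^m,1^m)$. Then $d=m^2+1$ and $g_1=-\binom{m-1}2$.
\end{thm}

The proof of Theorem \ref{t.Kostka} realizes $P(N)$ as the Hilbert function of a ring of
invariants. This ring has rational singularities, a property that Derksen and Weyman used
in their proof of polynomiality \cite{DW}. It need not be generated in degree one.
However, its elements of degree one have no common zeros outside the vertex of the cone,
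and this is enough. For straight shapes, the statement on common zeros is a theorem of
Howard \cite{Ho}, who deduced it from a decomposition property of matroid polytopes.
I carry his argument over to skew shapes, and then conclude as in the algebraic proof of
Stanley's theorem. The examples in Theorem \ref{t.LR} come from invariants of triples of
matrices, where common zeros do occur.

Alexandersson also asked whether every stretched Kostka number is the Ehrhart polynomial
of some polytope with integral vertices \cite{A}. Theorem \ref{t.Kostka} and
Corollary \ref{c.ineq} remove the first obstructions, but I do not answer this question.
Theorem \ref{t.LR} shows that its analog for hive polytopes has a negative answer. Note
that \cite{KTT} contains several other conjectures, e.g. on the coefficients of the
polynomial $P$ itself. These are not considered here (see \cite{Fe,GPS} for recent work on
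stretching polynomials).

The plan of the paper is the following. Section \ref{s.prelim} collects the facts that we
need on graded rings and on products of minors. In Section \ref{s.ring}, we attach a graded
ring to a Kostka number and reduce Theorem \ref{t.Kostka} to
Proposition \ref{p.free}. Section \ref{s.example} is devoted to examples and contains the
proof of Theorem \ref{t.LR}. In Section \ref{s.proof}, we prove Proposition \ref{p.free}
and treat Demazure modules.

\section{Graded rings and products of minors}\label{s.prelim}
All rings in this paper are finitely generated algebras over $\C$. We write $[n]$ for the
set $\{1,\ldots,n\}$, and $\l'_c$ for the length of the $c$-th column of a partition $\l$.

\subsection{Rational singularities} \label{ss.rational}
We use the following three results.

\begin{enumerate}
\item[(R1)] Let $X$ be a Schubert variety in a partial flag variety of a semisimple group
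(possibly the whole flag variety), and $L$ an ample line bundle on the flag variety.
Every section of $L^N$ on $X$ extends to the flag variety, and the ring
$\bigoplus_{N\ge0}H^0(X,L^N)$ has rational singularities \cite{RR,KR}.
\item[(R2)] If a reductive group acts rationally on a ring with rational singularities,
then the ring of invariants has rational singularities \cite{Bo}.
\item[(R3)] Let $R=\bigoplus_{N\ge0}R_N$ be a graded domain of positive dimension with
$R_0=\C$. If $R$ has rational singularities, then it is Cohen--Macaulay, and its Hilbert
series is a rational function of negative degree \cite{Fl,W}.
\end{enumerate}

For a graded ring $R$ with $R_0=\C$, the {\em vertex} of $\Spec R$ is the point where all
homogeneous elements of positive degree vanish. Points are always closed points. We say
that $R_1$ is {\em base point free} if the vertex is the only common zero of the elements
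of $R_1$. The next lemma is standard.

\begin{lemma}\label{l.hilbert}
Let $R$ be a graded domain of dimension $d+1\ge1$ with rational singularities and with
$R_0=\C$. If $R_1$ is base point free, then
$$\sum_{N\ge0}(\dim R_N)z^N=\frac{G(z)}{(1-z)^{d+1}},$$
where $G$ has nonnegative integer coefficients and degree at most $d$.
\end{lemma}
\begin{proof}
Choose $\theta_0,\ldots,\theta_d\in R_1$ one by one so that $\theta_i$ does not vanish
identically on any irreducible component of the subset
$\{\theta_0=\ldots=\theta_{i-1}=0\}$ of $\Proj R$. This is possible because each component
excludes only a proper subspace of $R_1$. Since $\Proj R$ has dimension $d$, the elements
$\theta_i$ have no common zero on it, that is, they form a system of parameters. By (R3)
they form a regular sequence. Hence, the formula holds with
$$G(z)=\sum_i\dim\bigl(R/(\theta_0,\ldots,\theta_d)\bigr)_i\,z^i.$$
The second part of (R3) gives $\deg G<d+1$.
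\end{proof}

\subsection{Products of minors} \label{ss.minors}
Let $x$ be an $n\times n$ matrix of variables. For $I\subset[n]$, denote by $p_I$ the minor
of $x$ formed by the first $|I|$ rows and the columns from $I$. The group $GL_n$ acts on
polynomials in $x$ by $(gf)(x)=f(xg)$. The minor $p_I$ is a weight vector for the diagonal
torus, and its weight is the indicator vector $\one_I$.

Let $\l$ be a nonzero partition with at most $n$ parts. Denote by $V_\l$ the span of all
products
$$p_{I_1}p_{I_2}\cdots p_{I_{\l_1}},\qquad |I_c|=\l'_c.$$
We need the following classical facts \cite[Chapters 8, 9]{Fu}. The space $V_\l$ is the
irreducible representation with the highest weight $\l$. The products in which
$I_1,\ldots,I_{\l_1}$ are the columns of a semistandard tableau form a basis of $V_\l$. The
graded ring
$$S=\bigoplus_{N\ge0}V_{N\l}$$
is the homogeneous coordinate ring of a partial flag variety, and coincides with the ring
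of sections of the corresponding ample line bundle. In particular, every point of $\Spec S$
other than the vertex is given by evaluation at an invertible matrix. Indeed, $GL_n$ is
transitive on the flag variety, and rescaling the first row of the matrix multiplies the
point by an arbitrary nonzero scalar.

\section{The ring of a Kostka number.}\label{s.ring}
In this section, we construct a ring to which Lemma \ref{l.hilbert} will be applied.
Fix $\l/\nu$ and $\mu=(\mu_1,\ldots,\mu_k)$ such that $K_{\l/\nu,\mu}\ne0$. We may assume
that $\l\ne\emptyset$. Let $r\ge0$ be the number of parts of $\nu$, and put $n=r+k$. Every
column of $\l/\nu$ has at most $k$ boxes, so $\l$ has at most $n$ parts.

\subsection{Definition and basis.}
Embed $GL_r\times GL_k$ into $GL_n$ as block diagonal matrices. Let $U\subset GL_r$ be the
group of upper unitriangular matrices, and $T\subset GL_k$ the diagonal torus. Define
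$R_N\subset V_{N\l}$ as the space of $U$-invariant vectors of weight
$(N\nu,N\mu)\in\Z^r\times\Z^k$. Then $R=\bigoplus_{N\ge0}R_N$ is a graded subring of $S$.
The branching rule
$$s_{N\l}(t_1,\ldots,t_n)=\sum_\kappa s_\kappa(t_1,\ldots,t_r)\,
s_{N\l/\kappa}(t_{r+1},\ldots,t_n)$$
shows that
$$\dim R_N=K_{N\l/N\nu,N\mu}.\eqno(3.1)$$

For $c\in[\l_1]$ and a subset $J\subset[k]$ of size $\l'_c-\nu'_c$, put
$$q_{c,J}=p_{[\nu'_c]\cup\{r+j\,:\,j\in J\}}.$$
By a {\em balanced product of degree $N$} we mean a product
$$\prod_{c=1}^{\l_1}\prod_{i=1}^N q_{c,J_{c,i}}\qquad\mbox{such that}\qquad
\sum_{c=1}^{\l_1}\sum_{i=1}^N\one_{J_{c,i}}=N\mu.\eqno(3.2)$$

\begin{lemma}\label{l.span}
The balanced products of degree $N$ belong to $R_N$ and span it.
\end{lemma}
\begin{proof}
Right multiplication by an element of $U$ adds to each of the first $r$ columns of $x$ a
combination of the previous ones, and leaves the other columns unchanged. Hence, $q_{c,J}$
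is $U$-invariant. The diagram of $N\l$ is obtained by repeating each column of $\l$
exactly $N$ times. So the product (3.2) lies in $V_{N\l}$, and its weight is $(N\nu,N\mu)$.

Now take a semistandard tableau of shape $N\l/N\nu$ and weight $N\mu$. Add $r$ to all its
entries, and fill the $i$-th row of $N\nu$ with the number $i$. We get a semistandard
tableau of shape $N\l$, and the corresponding basis vector of $V_{N\l}$ is a balanced
product. By (3.1), these vectors form a basis of $R_N$.
\end{proof}

\subsection{Presentation as a ring of invariants.}
The group $U$ is not reductive. We get around this by adding a second flag variety.

\begin{lemma}\label{l.quotient}
The ring $R$ is finitely generated and has rational singularities. Every point of $\Spec R$
other than the vertex is given by evaluation at an invertible $n\times n$ matrix.
\end{lemma}
\begin{proof}
Let $M_\nu$ be the irreducible representation of $GL_r$ with the highest weight $\nu$
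(for $r=0$ we put $M_\nu=\C$), and $v\in M_\nu$ a highest weight vector. Let
$Y\subset M_\nu$ be the affine cone over the orbit of the line $\C v$. The degree $N$ part
of $\C[Y]$ is $M_{N\nu}^*$, and evaluation at $v$ is the pairing with a highest weight vector
of $M_{N\nu}$. Consider the Segre product
$$B=\bigoplus_{N\ge0}V_{N\l}\otimes M_{N\nu}^*.$$
This is the ring of sections of an ample line bundle on a product of two partial flag
varieties, so it has rational singularities by (R1).

Let $H=GL_r\times T$ act on $B$ in the following way. The group $GL_r$ acts on both
factors. An element $t\in T$ acts on $V_{N\l}$ by its usual action multiplied by
$t^{-N\mu}$. This is an action by ring automorphisms. An element of $B_N^H$ is the same as a
$GL_r$-equivariant map from $M_{N\nu}$ to the subspace of $T$-weight $N\mu$ in $V_{N\l}$.
Such a map is determined by the image of the highest weight vector, which can be any
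element of $R_N$. Thus the ring homomorphism $B\to S$ given by evaluation of the second
factor at $v$ restricts to an isomorphism $B^H\simeq R$. The first statement now follows
from Hilbert's finiteness theorem and (R2).

Since $H$ is reductive, the map $\Spec B\to\Spec B^H$ is surjective. So a point of
$\Spec R$ other than the vertex is the image of a point $y\otimes v'$, where $y\in\Spec S$
and $v'\in Y$ are both nonzero. This image does not change under the action of $GL_r$,
hence, we may assume that $v'$ is proportional to $v$. After rescaling $y$ we have $v'=v$.
Our point is then the restriction of $y$ to $R\subset S$, and $y$ is evaluation at an
invertible matrix (see Subsection \ref{ss.minors}).
\end{proof}

\subsection{Nonnegativity of the numerator.}
One hypothesis of Lemma \ref{l.hilbert} remains to be checked.

\begin{prop}\label{p.free}
The space $R_1$ is base point free.
\end{prop}

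We postpone the proof until Section \ref{s.proof}. The ring $R$ is a domain, and it has
positive dimension since $R_1\ne0$. Hence, Theorem \ref{t.Kostka} follows from (3.1),
Lemma \ref{l.quotient}, Proposition \ref{p.free} and Lemma \ref{l.hilbert}. We also
obtain further inequalities known for integral polytopes.

\begin{cor}\label{c.ineq}
Put $K=K_{\l/\nu,\mu}$, and let $s$ be the degree of the numerator. Then $d\le K-1$, and for
all $N\ge1$ we have
$$K_{N\l/N\nu,N\mu}\ge\binom{N+d}d+(K-d-1)\binom{N+d-1}d.$$
Moreover, $g_0+\ldots+g_i\le g_s+\ldots+g_{s-i}$ for $0\le i\le s$.
\end{cor}
\begin{proof}
Formula (1.1) gives $P(N)=\sum_i g_i\binom{N+d-i}d$. In particular, $g_0=1$ and
$$g_1=P(1)-d-1.\eqno(3.3)$$
So the first two inequalities follow from Theorem \ref{t.Kostka}. The last one is trivial
for $d=0$. For $d\ge1$, it holds for every graded Cohen--Macaulay domain that is finite over
its subring generated in degree one \cite[Theorem 2.1]{S91}.
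\end{proof}

\section{Examples: points in the plane and triples of matrices} \label{s.example}

\subsection{Six points in the plane.}
Take $\l=(2,2,2)$, $\nu=\emptyset$ and $\mu=(1^6)$. Then $R$ is the ring of invariants of
six ordered points in the projective plane. By a classical result of Coble, it has five
generators of degree one and one generator of degree two, subject to a single relation of
degree four \cite[Chapter I]{DO}. Hence,
$$\sum_{N\ge0}K_{N\l,N\mu}z^N=\frac{1+z^2}{(1-z)^5}.$$
We see that $R$ need not be generated by $R_1$, and that the numerator can have internal
zeros.

\subsection{Triples of matrices.}
We now turn to Littlewood--Richardson coefficients. Fix integers $h$ and $m$ such that
$1\le h\le m\le 3h$, and put
$$\alpha=(3^h,2^h,1^h),\qquad\beta=(2^m,1^{3h-m}),\qquad\gamma=(4^h,3^h,2^h,1^m).$$
Part (a) of Theorem \ref{t.LR} corresponds to $(m,h)=(3,2)$, and part (b) to $h=m$.

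Let $D\subset\Mat_m$ be the variety of $m\times m$ matrices of rank at most $h$. The group
$SL_m\times SL_m$ acts on triples $(A_1,A_2,A_3)\in D^3$ by simultaneous left and right
multiplication. Denote the ring of invariants by $C(m,h)$, and let $C(m,h)_N$ be its
component of degree $mN$ in the matrix entries. There are no invariants in the other
degrees, since $SL_m$ contains the $m$-th roots of unity.

\begin{lemma}\label{l.triples}
We have $c^{N\gamma}_{N\alpha,N\beta}=\dim C(m,h)_N$ for all $N\ge0$. For $N=1$, this is the
number of integer triples $(i,j,l)$ such that $0\le i,j,l\le h$ and $i+j+l=m$.
\end{lemma}
\begin{proof}
The skew shape $N\gamma/N\alpha$ consists of four rectangles, no two of which share a row or
a column. In the same way, $N\beta/(N^m)$ consists of two rectangles. In terms of the Hall
scalar product we get
$$c^{N\gamma}_{N\alpha,N\beta}=\langle s_{(N^h)}^3s_{(N^m)},\,s_{N\beta}\rangle
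=\langle s_{(N^h)}^3,\,s_{(N^m)}s_{(N^{3h-m})}\rangle.\eqno(4.1)$$
Let $W_N$ be the irreducible representation of $GL_{3h}$ with the highest weight $(N^m)$,
and $L=GL_h^3$ the block diagonal subgroup. The representation with the highest weight
$(N^{3h-m})$ is $W_N^*\otimes\det^N$. By the branching rule, the right hand side of (4.1) is
the multiplicity of the character $\det^N$ of $L$ in $W_N\otimes W_N^*\otimes\det^N$. Thus
$$c^{N\gamma}_{N\alpha,N\beta}=\dim(W_N\otimes W_N^*)^L.\eqno(4.2)$$
The restriction of $W_1=\Lambda^m\C^{3h}$ to $L$ is the sum of the pairwise non-isomorphic
irreducible representations $\Lambda^i\C^h\otimes\Lambda^j\C^h\otimes\Lambda^l\C^h$ with
$i+j+l=m$. This proves the statement for $N=1$.

Consider polynomials in a $3h\times m$ matrix $a$ and an $m\times3h$ matrix $b$. Let
$L\times SL_m\times SL_m$ act by $(g,u,u')(a,b)=(gau^{-1},u'bg^{-1})$. We compute the
invariants in two ways. By the Cauchy formula, the invariants of $SL_m\times SL_m$ form the
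space $\bigoplus_{N,N'}W_N^*\otimes W_{N'}$, where the summand has degree $mN$ in $a$ and
$mN'$ in $b$. The scalar matrices in $L$ force $N=N'$. So the invariants of the whole group
form the space $\bigoplus_N(W_N^*\otimes W_N)^L$.

On the other hand, cut $a$ into three blocks $a_i$ of size $h\times m$, and $b$ into three
blocks $b_i$ of size $m\times h$. By the first fundamental theorem for $GL_h$
\cite[\S9]{PV}, the substitution $A_i=b_ia_i$ identifies $\C[D^3]$ with the ring of
$L$-invariants. So the invariants of the whole group form the ring $C(m,h)$. It remains to
compare the degrees and use (4.2).
\end{proof}

\subsection{Proof of Theorem \ref{t.LR}.}
By Lemma \ref{l.triples}, the series (1.1) is the Hilbert series of $C(m,h)$. Hence, $d+1$
is the dimension of this ring.

First, let $h=m\ge3$. The group $SL_m\times SL_m$ is connected, has no nontrivial characters
and acts on the vector space $\Mat_m^3$. Therefore, every rational invariant is a ratio of
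polynomial ones, and the dimension of $C(m,m)$ is the minimal codimension of an orbit
\cite[\S\S2.3, 3.2]{PV}. Take a triple in which $A_1$ is the identity matrix and $A_2$, $A_3$
generate the algebra $\Mat_m$. Its stabilizer consists of scalar matrices, so it is finite.
We get
$$\dim C(m,m)=3m^2-2(m^2-1)=m^2+2.$$
Lemma \ref{l.triples} gives $P(1)=\binom{m+2}2$. Formula (3.3) depends only on (1.1), and
yields
$$g_1=\binom{m+2}2-(m^2+2)=-\binom{m-1}2.$$
This proves part (b).

Now let $(m,h)=(3,2)$. The ideal of $D^3$ in $\C[\Mat_3^3]$ is generated by the three
invariants $\det A_i$. Since the group is reductive, we have
$$C(3,2)=C(3,3)/(\det A_1,\det A_2,\det A_3).\eqno(4.3)$$
In particular, $d+1\ge11-3=8$, while $P(1)=7$ by Lemma \ref{l.triples}. This already shows
that $g_1<0$.

To find the whole series we use the known structure of $C(3,3)$ \cite{Do,DD}. In our
grading, the ten coefficients of the cubic form $\det(t_1A_1+t_2A_2+t_3A_3)$ have degree
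one. Together with one invariant of degree two they generate a polynomial ring in eleven
variables, and $C(3,3)$ is a free module over this ring with two generators, of degrees $0$
and $3$. The determinants in (4.3) are three of the ten coefficients. Hence, the Hilbert
series of $C(3,2)$ is
$$\frac{1+z^3}{(1-z)^7(1-z^2)}=\frac{1-z+z^2}{(1-z)^8}=1+7z+29z^2+92z^3+\ldots$$
This proves part (a). \qed

\begin{remark}\em
A stretched Kostka number is the scalar product of $s_{N\l/N\nu}$ with the product of the
one-row Schur functions $s_{(N\mu_i)}$. By (4.1), the sequence in Theorem \ref{t.LR}(a) is
the scalar product of $s_{N\beta/(N^3)}$ with $s_{(N,N)}^3$. Thus Theorem \ref{t.Kostka}
fails as soon as single rows are replaced by rectangles with two rows.
\end{remark}

\begin{remark}\em
A base point of $C(3,2)_1$ is easy to exhibit. This space is spanned by the seven remaining
coefficients of the cubic form. They all vanish if $A_1$, $A_2$, $A_3$ is a basis of the space
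of skew-symmetric $3\times3$ matrices, which is the classical example of a space of singular
matrices (see e.g. \cite{Lo}). However, the degree two invariant $\det(\sum A_i\otimes B_i)$
is nonzero on the standard such basis if $B_1$, $B_2$, $B_3$ are the Pauli matrices.
\end{remark}

\section{Matroids and invariants of degree one.} \label{s.proof}
In this section, we show that a nonzero balanced product can always be replaced by one of
degree one (see Lemma \ref{l.degree}). The argument follows Howard \cite{Ho}, who treated the
case $\nu=\emptyset$. We then deduce Proposition \ref{p.free} and the version of
Theorem \ref{t.Kostka} for Demazure modules.

\subsection{Sums of bases.}
We use the matroid partition theorem \cite{EF}. It says that, given matroids with rank
functions $\rho_1,\ldots,\rho_l$ on a finite set $E$, one can write
$E=E_1\sqcup\ldots\sqcup E_l$ with $E_c$ independent in the $c$-th matroid if and only if
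$|F|\le\sum_c\rho_c(F)$ for all $F\subset E$. The following consequence is well known.

\begin{lemma}\label{l.matroid}
Let $M_1,\ldots,M_l$ be matroids on $[k]$, and $\mu\in\Z^k$. Suppose that for some $N\ge1$
there are bases $J_{c,1},\ldots,J_{c,N}$ of each $M_c$ such that
$\sum_{c,i}\one_{J_{c,i}}=N\mu$. Then there are bases $J_c$ of $M_c$ such that
$\sum_c\one_{J_c}=\mu$.
\end{lemma}
\begin{proof}
Let $\rho_c$ be the rank function of $M_c$. For every $I\subset[k]$ we have
$$\sum_{j\in I}\mu_j=\frac1N\sum_{c,i}|J_{c,i}\cap I|\le\sum_c\rho_c(I),\eqno(5.1)$$
with equality for $I=[k]$. Take a set $E$ and a map $\pi:E\to[k]$ whose fiber over $j$ has
$\mu_j$ elements. Then $F\mapsto\rho_c(\pi(F))$ is the rank function of a matroid on $E$.
Since $|F|\le\sum_{j\in\pi(F)}\mu_j$, inequality (5.1) allows us to apply the partition
theorem. We obtain $E=E_1\sqcup\ldots\sqcup E_l$, where $\pi$ is injective on each $E_c$ and
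$J_c=\pi(E_c)$ is independent in $M_c$. Clearly, $\sum_c\one_{J_c}=\mu$. The equality in
(5.1) gives $\sum_c|J_c|=\sum_c\rho_c([k])$, so every $J_c$ is a basis.
\end{proof}

\subsection{Balanced products and proof of Proposition \ref{p.free}}
We keep the notation of Section \ref{s.ring}.

\begin{lemma}\label{l.degree}
Let $x$ be a complex $n\times n$ matrix. If a balanced product of some degree $N\ge1$ is
nonzero at $x$, then a balanced product of degree one is nonzero at $x$.
\end{lemma}
\begin{proof}
Suppose that the product (3.2) is nonzero at $x$. Fix $c$, and let
$x_1,\ldots,x_n\in\C^{\l'_c}$ be the columns of the matrix formed by the first $\l'_c$ rows
of $x$. Since $q_{c,J_{c,1}}(x)\ne0$, the vectors $x_1,\ldots,x_{\nu'_c}$ are linearly
independent. Let $M_c$ be the matroid on $[k]$ represented by the images of
$x_{r+1},\ldots,x_{r+k}$ in the quotient of $\C^{\l'_c}$ by the span of these vectors. For a
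subset $J$ of size $\l'_c-\nu'_c$, we have $q_{c,J}(x)\ne0$ exactly when the images indexed by
$J$ form a basis of the quotient. There is at least one such $J$. Hence, the bases of $M_c$
are precisely the sets $J$ with $q_{c,J}(x)\ne0$.

In particular, all $J_{c,i}$ are bases of $M_c$. Lemma \ref{l.matroid} provides bases $J_c$
with $\sum_c\one_{J_c}=\mu$, and $\prod_cq_{c,J_c}$ is the desired product.
\end{proof}

We can now prove Proposition \ref{p.free}. Take a point of $\Spec R$ other than the vertex.
By Lemma \ref{l.quotient} it is given by evaluation at a matrix $x$. Some element of some
$R_N$ with $N\ge1$ is nonzero at $x$, and by Lemma \ref{l.span} we may take it to be a
balanced product. By Lemma \ref{l.degree} there is a balanced product of degree one that is
nonzero at $x$. It belongs to $R_1$ by Lemma \ref{l.span}. This completes the proof of
Proposition \ref{p.free} and of Theorem \ref{t.Kostka}. \qed

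\subsection{Demazure modules}
Let $\l$ be a nonzero partition with at most $n$ parts, and $L$ the ample line bundle on the
flag variety $\Proj S$ whose space of sections is $V_\l$. For a permutation $w$, let $X_w$ be
the corresponding Schubert variety, that is, the closure of a Borel orbit. The space
$H^0(X_w,L)$ is dual to a Demazure module. Denote by $K^w_{\l,\mu}$ the dimension of its
subspace of weight $\mu\in\Z^n$. These numbers are the coefficients of key polynomials. When
$X_w$ is the whole flag variety we recover the Kostka numbers $K_{\l,\mu}$.

\begin{thm}\label{t.Demazure}
Suppose that $K^w_{\l,\mu}\ne0$. Then $K^w_{N\l,N\mu}$ is a polynomial in $N\ge0$, and all
coefficients of its numerator are nonnegative.
\end{thm}
\begin{proof}
By (R1), the domain $S^w=\bigoplus_NH^0(X_w,L^N)$ is a quotient of $S$ and has rational
singularities. Let the diagonal torus act on its degree $N$ part by the usual action
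multiplied by $t^{-N\mu}$. The ring of invariants $R^w$ has the Hilbert function
$K^w_{N\l,N\mu}$, and it has rational singularities by (R2).

Apply the notation of Section \ref{s.ring} with $\nu=\emptyset$, $r=0$ and $k=n$. Then $R^w_N$
is spanned by the images of the balanced products of degree $N$. A point of $\Spec R^w$ other
than the vertex lifts to a nonzero point of $\Spec S^w\subset\Spec S$, so it is given by
evaluation at a matrix. Lemma \ref{l.degree} now shows that $R^w_1$ is base point free, and
the theorem follows from Lemma \ref{l.hilbert}.
\end{proof}

\end{document}
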